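\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Co}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sX}{\mathsf X}

\begin{document}
\title[$B$-orbits in spherical nilpotent orbits]{$B$-orbits in all spherical nilpotent orbits of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra, $B$ a Borel subgroup of its adjoint group, and $\X$ the union of the spherical nilpotent orbits, that is, of the orbits of height at most 3. The $B$-orbits of height 2 and their closures are known. We classify all $B$-orbits in $\X$ by strongly orthogonal sets of roots with a marking, and compute their dimensions.

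We then determine the inclusions between their closures in every type. For orthogonal algebras the answer is given by marked link patterns.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Spherical nilpotent orbits}\label{1.1}
Let $G$ be a connected simple complex algebraic group with Lie algebra $\g$. Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $\theta$ the highest root, and $W$ the Weyl group. We write $\nu>0$ for $\nu\in\Phi^+$, and number simple roots and fundamental weights $\omega_i$ as in Bourbaki. For $R\subset\Phi$ put $e_R=\sum_{\nu\in R}e_\nu$, where the $e_\nu$ are root vectors, and let $\g_R$ be the span of these vectors.

The \emph{height} of a nilpotent element $x$ is the largest $m$ with $(\operatorname{ad}x)^m\ne0$. Panyushev \cite{Pa1} proved that $Gx$ is spherical exactly when the height is at most 3. Let $\X$ be the variety of all such elements. By \cite{Br,Vi}, $B$ has finitely many orbits in $\X$. For two $B$-orbits we write $Y'\le Y$ if $Y'\subset\ov Y$. The problem is to list the orbits, find their dimensions and describe this order.

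\subsection{$B$-orbits of height two}\label{1.2}
In types $A$ and $C$ the variety $\X$ consists of the matrices of square zero. For the orbits lying in the nilradical of $\operatorname{Lie}B$, the problem was solved in terms of link patterns by Melnikov \cite{Me1,Me2} in type $A$ and by Barnea and Melnikov \cite{BM} in type $C$. Orbits of height 2 outside the nilradical, and in other types, were studied in \cite{BR,BP,BCE,CFG}.

The most general result is due to Gandini, M\"oseneder Frajria and Papi \cite{GMP}. For a strongly orthogonal set $S\subset\Phi$ put
$$h_S=\sum_{\beta\in S}\beta^\vee,\qquad \sigma_S=\prod_{\beta\in S}s_\beta,\qquad \wh\sigma_S=\prod_{\beta\in S}s_{\beta-\delta}.$$
The last element is an involution in the affine Weyl group, whose length function we denote by $\ell$. They show that the $B$-orbits of height at most 2 are the orbits $Be_S$ of that height, that $\dim Be_S=\frac12(\ell(\wh\sigma_S)+|S|)$, and that $\le$ is the Bruhat order on the $\wh\sigma_S$. The same description holds inside an abelian ideal of $\operatorname{Lie}B$ \cite{Pa2,GMMP}.

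Orbits of height 3 occur in every simple algebra that is not of type $A$ or $C$. They are left open in \cite{GMP}, where it is pointed out that the orbits $Be_S$ do not cover $\X$. The aim of this paper is to treat the whole of $\X$.

\subsection{$B$-orbits in $\X$ and admissible pairs}\label{1.3}
Let $S$ be strongly orthogonal with $e_S\in\X$. Put $\Phi_i=\Phi_i(S)=\{\nu\in\Phi:\nu(h_S)=i\}$. For $\gamma\in\Phi_3$ put $\bar\gamma=-\sigma_S\gamma\in\Phi_3$. Define a partial order on $\Phi_3$ by
$$\gamma\succ\eta\quad\text{if}\quad \gamma-\eta>0\ \text{ and }\ \bar\eta-\bar\gamma>0 .$$
We call a subset $N\subset\Phi_3$, and also the pair $(S,N)$, \emph{admissible} if
\begin{itemize}
\item[(A1)] $\gamma-\beta\notin\Phi^+$ for all $\gamma\in N$ and $\beta\in S$;
\item[(A2)] $\gamma\in N$ and $\gamma\succ\eta$ imply $\eta\in N$.
\end{itemize}
The \emph{marks} of an admissible pair are the roots $\gamma\in\Phi_3\setminus N$ such that $N\cup\{\gamma\}$ is admissible. Let $M$ be the set of marks, and put
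$$\Gamma=S\cup M,\qquad Y(S,N)=Be_\Gamma .$$
We write $\Gamma(Y)$ for the set $\Gamma$ of an orbit $Y=Y(S,N)$.

\begin{thm}
The map $(S,N)\mapsto Y(S,N)$ is a bijection from the admissible pairs to the $B$-orbits in $\X$, and
$$\dim Y(S,N)=\tfrac12\bigl(\ell(\wh\sigma_S)+|S|\bigr)-|N|.$$
\end{thm}

\subsection{Closures of $B$-orbits}\label{1.4}
It is suggested in \cite{GMP} that the affine Bruhat order might govern the orbits $Be_S$ of height 3 as well. It does not, already in $G_2$ (see \ref{4.4}). We determine the order in all the types not covered by \cite{GMP}. Let $w*Y$ denote the dense $B$-orbit in $BwY$; Proposition \ref{3.3} computes it from $(S,N)$.
\begin{itemize}
\item For $\so_n$ an orbit gives a link pattern with marked ends. The order is obtained by comparing the partial matchings of two patterns in the Bruhat order (Theorem \ref{4.1}). Closures are cut out by linear relations between Pfaffians.
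\item For $E_8$ let $\mathcal C(Y)$ be the set of $i$ such that $-\omega_i$ is a sum of $d_i$ roots of $\Gamma(Y)$, with repetitions allowed, where $(d_1,\dots,d_8)=(2,4,5,7,6,4,3,1)$. Then $Y'\le Y$ if and only if $\mathcal C(w*Y')\subset\mathcal C(w*Y)$ for all $w\in W$. This also settles $E_6$ and $E_7$ (Theorem \ref{4.2}).
\item For $F_4$ the order is reduced to that for $\so_9$ (Theorem \ref{4.3}), and for $G_2$ it is found directly (Proposition \ref{4.4}).
\end{itemize}
Unlike Theorem \ref{1.3}, these criteria depend on the type. In types $E$ and $F$ they are finite combinatorial tests running over $W$, rather than closed formulas.

\subsection{The structure of the paper}
Section 2 contains the preliminaries. Section 3 proves Theorem \ref{1.3}, Section 4 describes the closures, and Section 5 applies the results to orbital varieties.

Several ingredients are borrowed. The fibration of a nilpotent orbit over $G/P$ is used as in \cite{BP,CFG,GMP}, and minimal parabolic subgroups as in \cite{RS,Kn}. The marks are analogous to the decorations of permutations which classify two flags and a line \cite{Ma}. The passage from $\so_n$ to $\so_{n+1}$ is one of the shared orbit constructions of \cite{BK}.

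\section{Preliminaries and notation}
\subsection{The grading}\label{2.1}
Fix $S$ as in \ref{1.3} and write $e=e_S$, $h=h_S$, $\sigma=\sigma_S$. Complete $e,h$ to an $\mathfrak{sl}_2$-triple, and let $\g=\bigoplus\g_i$ be the grading by $h$. Let $L\subset P$ be the connected subgroups with Lie algebras $\g_0\subset\g_{\ge0}$, and put $B_L=B\cap L$. Then $Le$ is open in $\g_2$, $Pe=Le+\g_3$, and $Ge=G\times_PPe$.

Let $\tau$ be the automorphism given by the Weyl element of the triple. It acts on roots as $\sigma$ and commutes with the stabilizer $L_e$. Only $\mathfrak{sl}_2$-summands of dimension 1 and 3 meet $\g_0$. Hence $\tau$ is an involution of $\g_0$, $\g_0^\tau=\operatorname{Lie}L_e$, and $\operatorname{ad}e$ maps $\g_0^{-\tau}$ isomorphically onto $\g_2$.

The orbits of height 3 and their dominant characteristics are as follows \cite{Pa1,CM}.
$$\begin{array}{llll}
\g&\text{orbit}&h&\dim\g_3\\ \hline
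\so_n&(3,2^{2k},1^{n-4k-3}),\ k\ge1&(2,1^{2k},0,\dots,0)&2k\\
G_2&\tilde A_1&\omega_1^\vee&2\\
F_4&A_1+\tilde A_1&\omega_2^\vee&2\\
E_6&3A_1&\omega_4^\vee&2\\
E_7&(3A_1)',\ 4A_1&\omega_3^\vee,\ \omega_2^\vee+\omega_7^\vee&2,\ 6\\
E_8&3A_1,\ 4A_1&\omega_7^\vee,\ \omega_2^\vee&2,\ 8
\end{array}$$
In each case $\g_3$ is the natural module of a simple factor of $\g_0$ of type $A$. The roots of $\Phi_3$ are long, and the difference of any two of them is a long root.

The $L_e$-invariant symplectic form on $\g_3$ pairs $e_\gamma$ with $e_{\bar\gamma}$, so $\bar\gamma\ne\gamma$. The roots $\gamma$ and $\bar\gamma$ are always comparable for $\succ$. The projection of $\gamma$ to $S^\perp$ is $\frac12(\gamma-\bar\gamma)$, and different pairs $\{\gamma,\bar\gamma\}$ give orthogonal vectors. Therefore the group $T_S=\bigcap_{\beta\in S}\ker\beta$ has distinct weights on $\g_3$, and $S\cup R$ is linearly independent for every antichain $R\subset\Phi_3$. In particular $\Gamma$ is linearly independent.

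\subsection{Raising $B$-orbits}\label{2.2}
Let $X$ be a $G$-variety with finitely many $B$-orbits. Let $\alpha$ be a simple root, $s=s_\alpha$, and $P_s\supset B$ the corresponding minimal parabolic subgroup. We recall some facts from \cite{RS,Kn}.

The set $P_sY$ has a dense $B$-orbit $s*Y$, and $P_s\ov Y=\ov{s*Y}$. The orbit $w*Y$ is obtained by composing these operations along a reduced word for $w$. We call $\alpha$ (or $s$) an \emph{ascent} of $Y$ if $s*Y\ne Y$. In that case $\dim s*Y=\dim Y+1$, and $P_sY$ consists of $Y$, $s*Y$ and at most one more orbit. If the third orbit exists, it has the same dimension as $Y$. We then call it the \emph{sibling} of $Y$ and say that the ascent \emph{splits}.

An orbit without ascents is open in its $G$-orbit. We call $Y$ \emph{terminal} if it has ascents and all of them split.

If $s*Y'\le s*Y$, then $\ov Y$ contains a $B$-orbit of $P_sY'$. Hence
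\begin{equation}\label{up}
Y'\le Y\iff s*Y'\le s*Y\qquad\text{if $s$ is a non-split ascent of $Y'$.}
\end{equation}

\begin{lem}
Let $\preceq$ be a relation on the $B$-orbits of $X$ such that, whenever $Y'\preceq Y$:
\begin{itemize}
\item[(R1)] $s*Y'\preceq s*Y$ for all $s$;
\item[(R2)] if $Y'$ is open in $GY'$, then $Y'\le Y$;
\item[(R3)] if $Y'$ is terminal and all its siblings lie in $\ov Y$, then either $Y'\le Y$, or $s*Y'\preceq Y$ for some ascent $s$ of $Y'$.
\end{itemize}
Then $Y'\preceq Y$ implies $Y'\le Y$.
\end{lem}
\begin{proof}
Take a counterexample with $\dim Y'$ maximal. By (R2), $Y'$ has ascents. For each ascent $s$, (R1) and maximality give $s*Y'\le s*Y$. Since $\ov Y$ contains neither $Y'$ nor $s*Y'$, the ascent splits and the sibling lies in $\ov Y$. Now (R3) and maximality give $Y'\le s*Y'\le Y$ for some $s$, a contradiction.
\end{proof}

\subsection{Two lemmas on semi-invariants}\label{2.3}
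A function $g$ has \emph{weight} $\mu$ if $g(tx)=\mu(t)g(x)$ for $t\in T$. ``Semi-invariant'' refers to $B$ unless stated otherwise. The next two lemmas serve to check (R2) and (R3). The first is a standard consequence of the local structure theorem.

\begin{lem}[a]
Let $X$ be affine and $Y'\subset\ov{GY}$. Suppose that a semi-invariant function $f$ is non-zero on $Y$, and that $Y'$ is the only $B$-orbit of $\ov{GY'}$ on which $f$ is non-zero. Then $Y'\le Y$.
\end{lem}
\begin{proof}
We may assume $X=\ov{GY}$. Let $Q$ be the parabolic subgroup stabilizing $\Co f$. By \cite{BLV}, the set $X_f=\{f\ne0\}$ is the product of the unipotent radical of $Q$ and an affine variety on which a Levi subgroup acts. This action has a dense orbit, hence a unique closed orbit. So $X_f$ has a unique closed $Q$-orbit, which must be $Y'=X_f\cap\ov{GY'}$. The set $Q(\ov Y\cap X_f)$ is non-empty and closed in $X_f$, so it contains $Y'$. As $Y'$ is $Q$-stable, it meets $\ov Y$.
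\end{proof}

\begin{lem}[b]
Let $\alpha$ be a split ascent of $Y'$ and $Z=s*Y'$. Let $g\neq0$ be a semi-invariant function of weight $\mu$ on $\ov Z$ which vanishes on $Y'$ and on its sibling. Then $\langle\mu,\alpha^\vee\rangle\le-2$. If equality holds, the derivative of $g$ along $e_{-\alpha}$ vanishes at no point of these two orbits.
\end{lem}
\begin{proof}
For $y\in P_sY'$, the function $p\mapsto g(p^{-1}y)$ is a non-zero section of a line bundle of degree $-\langle\mu,\alpha^\vee\rangle$ on $P_s/B\cong\mathbb P^1$. It has two distinct zeros, and they are simple if the degree is 2.
\end{proof}

\section{Classification of $B$-orbits in $\X$}
\subsection{The bijection}\label{3.1}
For an admissible pair put $J=\Phi_3\setminus N$. Let $J_0$ be the set of $\gamma\in\Phi_3$ such that $\gamma-\beta>0$ for some $\beta\in S$. Thus $N$ is admissible exactly when $J$ is an upper set containing $J_0$, and the marks are the minimal elements of $J$ outside $J_0$.

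\begin{prop}
Each $B$-orbit in $\X$ equals $Y(S,N)$ for a unique admissible pair. The orbit $Y(S,N)$ meets $e_S+\g_3$ in an open subset of $e_S+\g_J$. Moreover $Y(S,N')\le Y(S,N)$ if and only if $N'\supset N$.
\end{prop}
\begin{proof}
Fix a $G$-orbit in $\X$ and use the Bruhat decomposition of $G/P$. Its $B$-orbits correspond to pairs consisting of a characteristic $h\in\operatorname{Lie}T$ and an orbit of $B\cap P$ in $\g_2^\circ+\g_3$. Here $P$ and the $\g_i$ are defined by $h$, and $\g_2^\circ$ is the open $L$-orbit in $\g_2$.

The space $\g_2$ is an abelian ideal of a Borel subalgebra of $\g_{-2}+\g_0+\g_2$. By \cite[Theorem 2.2]{Pa2}, each $B_L$-orbit in $\g_2$ contains $e_S$ for exactly one strongly orthogonal set $S$ of roots of $\g_2$. Two commuting characteristics of one element coincide, so $e_S\in\g_2^\circ$ if and only if $h_S=h$. It remains to find the orbits in $e_S+\g_3$ of the group generated by $K=B_L\cap L_e$ and $B\cap P^u$, where $P^u$ is the unipotent radical of $P$.

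We claim that the $K$-orbits in $\g_3$ correspond to the upper sets $J\subset\Phi_3$. Let $R$ be the set of minimal elements of $J$, and let $\g_J^\circ\subset\g_J$ consist of the vectors whose coordinates in $R$ are all non-zero. Since $K\subset B_L\cap\tau B_L$, the group $K$ preserves $\g_J^\circ$. Its subgroup $T_S$ scales the coordinates in $R$ independently. Its unipotent radical preserves $e_R+\g_{J\setminus R}$. Orbits of unipotent groups are closed, so it suffices to show that the tangent space to the orbit of $e_R$ under this radical contains $e_\gamma$ for all $\gamma\in J\setminus R$.

Choose $\eta\in R$ with $\gamma\succ\eta$ and put $\mu=\gamma-\eta$. If $\gamma=\bar\eta$, then $\mu$ is long and orthogonal to $S$. So $e_\mu\in\operatorname{Lie}K$, and it sends $e_R$ to a non-zero multiple of $e_\gamma$. Otherwise $e_\mu+\tau e_\mu\in\operatorname{Lie}K$. It sends $e_R$ to a non-zero multiple of $e_\gamma$, plus a non-zero multiple of $e_{\bar\eta}$ if $\bar\gamma\in R$. In the last case $\bar\eta\succ\eta$ or $\gamma\succ\bar\gamma$, since otherwise $\eta\succ\bar\eta\succ\bar\gamma\succ\gamma\succ\eta$. By the first case, one of $e_{\bar\eta},e_\gamma$ is then tangent, and hence both are. This proves the claim.

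The group $B\cap P^u$ acts on $e_S+\g_3$ by the translations in $[\operatorname{Lie}B\cap\g_1,e_S]$. This space is $T_S$-stable, so it is spanned by root vectors, and it equals $\g_{J_0}$. It is $K$-stable, so $J_0$ is an upper set. The orbits therefore correspond to the upper sets $J\supset J_0$, and the one attached to $J$ contains $e_S+e_M$. The last two assertions follow.
\end{proof}

\subsection{$B$-orbit dimension}\label{3.2}
We complete the proof of Theorem \ref{1.3}. Let $a$ be the number of $\nu>0$ with $\nu(h)<0$, and $b$ the number of $\nu>0$ in $\Phi_0$ with $\sigma\nu<0$. By \ref{3.1},
$$\dim Y(S,N)=a+\dim B_Le+\dim\g_3-|N|.$$
Let $\mathfrak c$ be spanned by the $e_\nu$ with $\nu\in\Phi_0$, $\nu<0$, $\sigma\nu<0$. It is a $\tau$-stable complement of $\operatorname{Lie}B_L+\tau\operatorname{Lie}B_L$ in $\g_0$. So $B_Le$ has codimension $c=\dim\mathfrak c^{-\tau}$ in $\g_2$. On the other hand $\dim\g_2=\dim\g_0^{-\tau}=|S|+b+2c$. Hence $2\dim B_Le=\dim\g_2+|S|+b$.

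Next, $\wh\sigma_S(\nu+j\delta)=\sigma\nu+(j+\nu(h))\delta$. The roots with $\nu(h)>0$ give no inversions of $\wh\sigma_S$, and those with $\nu(h)=0$ give $b$. A root with $\nu(h)=-m<0$ gives $m-1+[\nu>0]+[\sigma\nu<0]$ inversions, where a bracket is 1 if the condition holds and 0 otherwise. Summing,
$$\ell(\wh\sigma_S)=b+\dim\g_2+2\dim\g_3+2a,$$
and the formula follows.\qed

\subsection{The action of minimal parabolic subgroups}\label{3.3}
Call a simple root $\alpha$ \emph{rising} for $S$ if $\alpha(h)>0$, or if $\alpha(h)=0$ and $\alpha\ne\sigma\alpha>0$. Call it \emph{falling} if it is rising for $sS$, where $s=s_\alpha$. The remaining simple roots satisfy $\alpha(h)=0$ and $\sigma\alpha=\pm\alpha$.

\begin{prop}
Let $Y=Y(S,N)$.
\begin{itemize}
\item[(a)] If $\alpha$ is rising, then $s*Y=Y(sS,sN)$.
\item[(b)] If $\alpha$ is falling, then $s*Y=Y(S,N')$, where $N'$ is the largest subset of $N$ such that $(sS,sN')$ is admissible.
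\item[(c)] If $\sigma\alpha=\alpha$ and $\beta\pm\alpha\in\Phi$ for some $\beta\in S$, then $s*Y$ is obtained by replacing $\beta$ with the two roots $\beta\pm\alpha$ and keeping $N$.
\item[(d)] If $\alpha=\gamma-\bar\gamma$ for a mark $\gamma$, then $s*Y=Y(S,N\setminus\{\bar\gamma\})$.
\item[(e)] In all other cases $s*Y=Y$.
\end{itemize}
If an ascent $\alpha$ splits, the three orbits have the form
$$Y_1=Y(S_1,N_1),\qquad Z=Y(sS_1,sN_1),\qquad Y_2=Y(sS_1,sN_1\cup\{s\gamma\}),$$
with $\alpha$ rising for $S_1$. Moreover, either $\alpha$ is a difference of two roots of $\Phi_3(S_1)$, or $\alpha=\gamma-\beta$, where $\beta$ is the only root of $S_1$ with $\gamma-\beta>0$.
\end{prop}
\begin{proof}
(a) Replacing $\Phi^+$ by $s\Phi^+$ adds no condition to (A1) or (A2), so $(sS,sN)$ is admissible. Applying $s$ to $e_S+\g_J$ gives $Y(sS,sN)\subset P_s\ov Y$. Since $\ell(\wh\sigma_{sS})=\ell(\wh\sigma_S)+2$, this orbit has dimension $\dim Y+1$.

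(b) The set $P_sY$ contains an orbit $Y(sS,sN'')$, so $s*Y=Y(S,N'')$ by (a), and $N''\subset N$. The closure of $Y(S,N')$ contains $Y$ and is $P_s$-stable by (a). Hence $N'\subset N''$, and maximality gives equality.

(c) The root $\beta$ is unique and $\alpha$ is short. The group $SL_2$ attached to $\alpha$ fixes all summands of $e_\Gamma$ except $e_\beta$, which is the middle vector of a three-dimensional module. Since $\Gamma$ is linearly independent, $P_sY$ consists of $Y$ and the orbit in which $e_\beta$ is replaced by $e_{\beta+\alpha}+e_{\beta-\alpha}$. The element $h$, the order on $\Phi_3$ and the set $J_0$ do not change.

(d) Here $e_\alpha$ kills $e_\Gamma$, so $P_sY=Y\cup Bse_\Gamma$. The second orbit has the same $S$, and its set $J$ contains $\bar\gamma$.

(e) If $\sigma\alpha=\alpha$, then $e_{-\alpha}$ kills $e_\Gamma$. If $\sigma\alpha=-\alpha$, then $\alpha$ is not a difference of roots of $\Phi_3$, and $e_{-\alpha}+\tau e_{-\alpha}$ kills $e_\Gamma$. In both cases $Y$ is dense in $P_sY$.

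The ascents in (c) and (d) do not split. So a split ascent is rising or falling for each of the two siblings. By (a) it is rising for at most one of them, and by the proof of (b) for at least one. This gives the form of the three orbits. The set $N_1\cup\{\gamma\}$ is admissible for $S_1$ with respect to $s\Phi^+$. It is not admissible with respect to $\Phi^+$, since otherwise $\ov Y_2$ would be $P_s$-stable by (a). Only the sign of $\pm\alpha$ has changed, which gives the last assertion.
\end{proof}

In particular, terminal orbits have height 3.

\section{Description of $B$-orbit closures}
\subsection{Orthogonal algebras}\label{4.1}
Let $G=SO(V)$, $\dim V=n$, $r=\lfloor n/2\rfloor$. Take the standard basis $b_{\pm1},\dots,b_{\pm r}$ of weights $\pm\ve_i$, together with a unit vector $b_0$ if $n$ is odd. Put $\wh V=V\oplus\Co u$ with $(u,u)=-1$, and identify $\so(\wh V)$ with $\Lambda^2\wh V$. For odd $n$ put $b_{\pm(r+1)}=(b_0\pm u)/\sqrt2$, and let $\wh B\supset B$ be the standard Borel subgroup of $SO(\wh V)$.

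An element $X=x+v\wedge u$, with $x\in\g$ and $v\in V$, has square zero if and only if
$$xv=0,\qquad (v,v)=0,\qquad x^2=-(v,\cdot\,)v .$$
Let $\wh\X$ be the variety of these $X$. The projection $X\mapsto x$ is a finite map onto $\X$, and the \emph{lifts} of $x$ are $x\pm v\wedge u$. Thus $x'\in\ov{Bx}$ if and only if some lift of $x'$ lies in $\ov{BX}$, for a fixed lift $X$ of $x$.

By Theorem \ref{1.3}, each $B$-orbit in $\wh\X$ contains a \emph{normal form}
$$X=\sum_{\{a,a'\}}b_a\wedge b_{a'}\qquad\text{or}\qquad X=\sum_{\{a,a'\}}b_a\wedge b_{a'}+b_p\wedge\Bigl(z\pm u+\sum_{a\text{ marked}}b_a\Bigr).$$
The pairs $\{a,a'\}$ are the \emph{arcs} of a link pattern, and $z=b_0$ or $z=b_q+\frac12b_{-q}$. The ends of the arcs and the indices $p,q$ have distinct non-zero absolute values. The marks are the roots $\ve_p+\ve_a$ for the marked ends $a$, and each arc has at most one marked end. Let $C$ be the set of indices $i$ such that $b_i$ occurs in the vector in parentheses. Here we use the basis $b_{\pm1},\dots,b_{\pm(r+1)}$ for odd $n$, and ignore $u$ for even $n$.

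Define families $\I_m(X)$ of sets of $m$ indices.
\begin{itemize}
\item $\I_{2j+1}(X)$ consists of the unions of $\{p\}$ with $j$ arcs.
\item $\I_{2j}(X)$ consists of the unions of $j$ arcs, and the unions of $\{p,c\}$, $c\in C$, with $j-1$ arcs not containing $c$.
\end{itemize}
Sets involving $p$ are omitted if $v=0$. Put $(E_m,B_m)=(\Lambda^m\wh V,\wh B)$ if $n$ is odd and $m$ is even, and $(E_m,B_m)=(\Lambda^mV,B)$ otherwise. For a set $I$ of $m$ non-zero indices with distinct absolute values, $b_I=\bigwedge_{i\in I}b_i$ is an extremal weight vector of $E_m$, and its weight has multiplicity one. Write $I\le I'$ if $b_{I'}$ lies in the $B_m$-module generated by $b_I$. This is the Bruhat order on the Weyl group orbits of these weights, with the dominant weight on top.

\begin{thm}
For normal forms $X',X$ one has $X'\in\ov{BX}$ if and only if, for every $m$ and every $I'\in\I_m(X')$, there is $I\in\I_m(X)$ with $I\le I'$.
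\end{thm}
\begin{proof}
Define $G$-equivariant maps $\pi_m:\wh\X\to E_m$ by $\pi_{2j+1}=v\wedge x^{\wedge j}$, by $\pi_{2j}=x^{\wedge j}$ for even $n$, and by $\pi_{2j}=X^{\wedge j}$ for odd $n$. Their coordinates are Pfaffians of $X$. For a normal form, $\pi_m(X)$ is a combination with non-zero coefficients of the $b_I$, $I\in\I_m(X)$. So for $Y=BX$ the $B_m$-module $\D_m(Y)$ generated by $\pi_m(Y)$ is generated by these $b_I$. The condition of the theorem says that $\D_m(Y')\subset\D_m(Y)$ for all $m$. We denote this by $Y'\preceq Y$. It clearly follows from $Y'\le Y$, and we apply Lemma \ref{2.2} to $\wh\X$.

We first note a fact for $B_m=\wh B$. If $I_0$ avoids $\pm r$ and $\pm(r+1)$, then
\begin{equation}\label{iso}
b_{I_0\cup\{r+1\}},\ b_{I_0\cup\{-r-1\}}\in\D_m(Y)\quad\Longrightarrow\quad b_{I_0\cup\{-r\}}\in\D_m(Y).
\end{equation}
Indeed, take a generic $X\in\wh BY$. Contract $\pi_m(X)$ with the coordinate forms indexed by $I_0$. The resulting vector $\xi$ lies in the image of $X$, so it is isotropic. Since $\xi_{r+1}\xi_{-r-1}\ne0$, we have $\xi_k\xi_{-k}\ne0$ for some $k\le r$. Then $\pm k\notin I_0$ and $b_{I_0\cup\{-k\}}\in\D_m(Y)$, which gives \eqref{iso}.

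\emph{Proof of} (R1). Let $\wh P$ be the parabolic subgroup generated by $B_m$ and $P_s$. It suffices to show that $\D_m(s*Y)$ is $\wh P$-stable, for then it is the $\wh P$-module generated by $\D_m(Y)$. This is clear when $\wh P=B_mP_s$. The only other case is $B_m=\wh B$ and $\alpha=\ve_r$. Then $\wh P$ has the simple roots $\ve_r\pm\ve_{r+1}$, and $s$ changes the signs of the indices $\pm r$ and $\pm(r+1)$.

Let $b_I$ be one of the generators of $\D_m(s*Y)$. Then $b_{sI}$ also lies in this module. The lowest conjugate of $I$ under the Weyl group of $\wh P$ is $I$ or $sI$, unless $I=I_0\cup\{\pm(r+1)\}$ with $I_0$ as above. In that case it is $I_0\cup\{-r\}$, and \eqref{iso} applies.

\emph{Proof of} (R2). A $G$-orbit in $\wh\X$ is determined by the rank of $X$, by whether $v=0$, and by the family of the image of $X$ when this is maximal isotropic in an even-dimensional $V$ or $\wh V$. These data are read from the $\pi_m$. Deleting terms from a normal form then shows that $Y'\preceq Y$ implies $Y'\subset\ov{GY}$.

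Let $Y'$ be open in its $G$-orbit, of rank $2j$. Let $f$ be the product of those lowest weight coordinates of the $\pi_m$ which do not vanish on $Y'$. Then $f\ne0$ on $Y$. Consider a normal form in $\ov{GY'}$ with $f\ne0$. If $v\ne0$ on $Y'$, the conditions for odd $m$ force $p=-1$ and the arcs $\{-2,-3\},\dots,\{2-2j,1-2j\}$. The conditions for even $m$ then force the marked ends $-2,-4,\dots,2-2j$ and the vector $z$. The sign of $u$ is forced if $z=b_0$, and otherwise it can be changed by $T$. If $v=0$ on $Y'$, the arcs are forced one after another. So only one $B$-orbit of $\ov{GY'}$ has $f\ne0$, and Lemma \ref{2.3}(a) applies.

\emph{Proof of} (R3). Let $\alpha$ be any split ascent of $Y'$ whose sibling lies in $\ov Y$, and put $Z=s*Y'$. Suppose $Z\not\preceq Y$. Then $b_I\notin\D_m(Y)$ for some $m$ and some minimal $I\in\I_m(Z)$. The $b_I$-coordinate $g$ of $\pi_m$ is a non-zero semi-invariant on $\ov Z$, and it vanishes on both siblings. Its weight has entries $0,\pm1$, so its pairing with $\alpha^\vee$ is at least $-2$. By Lemma \ref{2.3}(b) the pairing is $-2$, and the derivative $g_1$ of $g$ along $e_{-\alpha}$ has no zero on the siblings.

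If $\alpha$ is long, or $B_m=B$, or $I$ contains $\pm(r+1)$, then $g_1$ involves only coordinates of non-extremal weight. It therefore vanishes on all normal forms, a contradiction.

In the remaining case $\alpha=\ve_r$ and $I=I_0\cup\{-r\}$. Then $g_1$ is proportional to $g_++g_-$, where $g_\pm$ is the coordinate of $b_{I_0\cup\{\pm(r+1)\}}$. By \eqref{iso} one of them, say $g_-$, vanishes on $Y$, and hence on both siblings. Choose $X\in Y'$ with $sX$ in the sibling. Then $g_+(X)\ne0$, so $g_-(sX)\ne0$, again a contradiction.
\end{proof}

\subsection{Algebras of type $E$}\label{4.2}
Regard $E_6$ and $E_7$ as standard Levi subalgebras of $E_8$. Their spherical nilpotent elements have types $kA_1$ with $k\le4$, so they remain spherical. Projecting a parabolic subalgebra onto its Levi factor shows that the order on their $B$-orbits is induced from $E_8$. So let $\g=E_8$, and let $\mathcal C(Y)$ be as in \ref{1.4}.

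\begin{thm}
$Y'\le Y$ if and only if $\mathcal C(w*Y')\subset\mathcal C(w*Y)$ for all $w\in W$.
\end{thm}
\begin{proof}
The variety $\X$ is the closure of the orbit $4A_1$. Each irreducible $G$-module occurs exactly once among the regular functions on this orbit \cite{AHV}, and $\X$ is normal \cite{BGM,Co}. So there are homogeneous equivariant maps $\pi_i:\X\to V(\omega_i)$, and every semi-invariant on $\X$ is a multiple of a monomial in their lowest weight coordinates $f_1,\dots,f_8$.

\emph{Step 1: coordinates.} Let $S$ have type $4A_1$. There is a basis $\ve_x$ indexed by a set $\Omega$ of eight \emph{letters} such that, with $\ve_I=\sum_{x\in I}\ve_x$,
$$\Phi_0=\{\ve_x-\ve_y\},\quad \Phi_1=\{\ve_I:|I|=3\},\quad \Phi_2=\{\ve_I:|I|=6\},\quad \Phi_3=\{\gamma_x=\ve_\Omega+\ve_x\}.$$
The roots of $S$ are $\ve_\Omega-\ve_{\sA}$, where $\sA$ runs over a partition of $\Omega$ into four \emph{arcs} $\{x,\bar x\}$. One has $\bar\gamma_x=\gamma_{\bar x}$. Write $x>y$ if $\ve_x-\ve_y>0$. An arc is \emph{below} another one if their letters can be matched so that each letter of the first is the smaller.

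The \emph{top} of $V(\omega_i)$ is its highest $h$-eigenspace. As an $SL_8$-module it is $\Lambda^m\g_3$, with $m=7,0,6,5,4,3,2,1$ for $i=1,\dots,8$. The corresponding eigenvalues are $5,8,10,15,12,9,6,3$. The weights of the top are indexed by the $m$-subsets $I\subset\Omega$. For $m\ge1$ we denote them by $\mu_I$. They pair non-negatively with $\Phi_1\cup\Phi_2\cup\Phi_3$, and for triples $I'$
\begin{equation}\label{pair}
\langle\mu_I,\ve_x-\ve_y\rangle=[x\in I]-[y\in I],\qquad \langle\mu_I,\ve_{I'}\rangle=|I\cap I'|-\max(0,m-5).
\end{equation}

The top component of $\pi_i(e+y)$, $y\in\g_3$, is non-zero as a function of $y$, because $P^-Le+P^-\g_3$ contains the dense subset $P^-(Le+\g_3)$ of $\X$, on which the highest weight coordinate cannot vanish; here $P^-$ is opposite to $P$ and preserves the vanishing of the top component. It is homogeneous in $y$, of degree $t$ equal to the top eigenvalue minus $2\deg\pi_i$. So it gives a non-zero $Sp_8$-equivariant map $S^t\g_3\to\Lambda^m\g_3$. This forces $t\le1$, whence $\deg\pi_i=d_i$. For odd $m$ the map is a multiple of $y\mapsto y\wedge\varpi^{(m-1)/2}$, where $\varpi$ is the invariant bivector. Thus
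\begin{itemize}
\item[$(*)$] the $\mu_I$-coordinate of $\pi_i(e+e_{\gamma_c})$, $m$ odd, is non-zero exactly when $I$ is the union of $\{c\}$ and some arcs not containing $c$.
\end{itemize}
If $S$ has type $3A_1$, the highest eigenvalues of $h$ on the $V(\omega_i)$ are $4,6,8,12,10,8,6,3$. Only for $i=8$, where $\pi_8(x)=x$, does the eigenvalue exceed $2d_i$.

\emph{Step 2: $i\in\mathcal C(Y)$ if and only if $f_i\ne0$ on $Y$.} If $f_i(e_\Gamma)\ne0$, then $i\in\mathcal C(Y)$ by comparing weights and degrees. Conversely, let $-\omega_i$ be a sum of $d_i$ roots of $\Gamma$. On $\g_\Gamma$ the function $f_i$ is a multiple of the corresponding monomial, and we must show that it is non-zero. If a mark occurs in the sum, then $-\omega_i$ is a weight of the top, and Step 1 gives the result.

Otherwise $-\omega_i=\sum_{\beta\in S}n_\beta\beta$. Let $v\in V(\omega_i)$ be a highest weight vector. The lowest weight coordinate of $x^{2d_i}v$ is a semi-invariant in $x$, proportional to $f_i^2$. At $x=e_S$ it is non-zero, because $e_S^{2d_i}v$ is a non-zero multiple of $\prod e_\beta^{2n_\beta}v$.

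\emph{Step 3: the relation.} Let $Y'\preceq Y$ denote the condition of the theorem. By Step 2 it follows from $Y'\le Y$, and it satisfies (R1).

Let $Y'\preceq Y$ with $Y'$ open in $GY'$. The ideal of $\ov{GY}$ is spanned by $G$-translates of monomials in the $f_i$, so $Y'\subset\ov{GY}$. The ideal in $\Co[\ov{GY'}]$ of any other $B$-orbit contains a non-zero semi-invariant. So Lemma \ref{2.3}(a) applies to $f=\prod_{i\in\mathcal C(Y')}f_i$. This proves (R2).

\emph{Step 4: obstructions to} (R3). Let $Y'\preceq Y$ be as in (R3), and suppose that $s*Y'\not\preceq Y$ for every ascent. Fix an ascent $\alpha$, with $Y_1,Y_2,Z$ as in Proposition \ref{3.3}. For some $i$ and $w$, the $B$-module spanned by the functions $x\mapsto f_i(kx)$, $k\in BwB$, vanishes on $Y$, $Y_1$ and $Y_2$, but not on $Z$. So some coordinate $g$ of $\pi_i$, of weight $\mu$, restricts to a non-zero semi-invariant on $\ov Z$ which vanishes on $Y_1$ and $Y_2$.

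Deleting the mark $s\gamma$ from $e_{\Gamma(Z)}$ gives a point of $\ov Y_2$. So $\mu$ is a sum of $d_i$ roots of $\Gamma(Z)$ in which this mark occurs. Hence $\mu$ is a weight of the top. By Lemma \ref{2.3}(b), $\langle\mu,\alpha^\vee\rangle\le-2$. In type $3A_1$ this is impossible, since $\mu=s\gamma\ne-\alpha$. In type $4A_1$ it excludes $\alpha\in\Phi_0$, by \eqref{pair}.

So $Y'$ has type $4A_1$ and has no ascent in $\Phi_0$. Identify the letters of $Y_1$ and $Z$ by $s$; this preserves their order, the arcs and the set $J$. In the coordinates of $Y_1$, Proposition \ref{3.3} gives $\gamma=\gamma_c$ and
\begin{itemize}
\item[(T)] $\alpha=\ve_c+\ve_{\sA}$ for an arc $\sA\not\ni c$, and $\ve_c+\ve_{\sX}<0$ for the other two arcs $\sX\not\ni c$. In particular, neither of them is above $\sA$.
\end{itemize}
By $(*)$ and \eqref{pair}, $\mu=\mu_I$, where $I$ is the union of $\{c\}$, $\sA$ and at most one more arc. Since $g$ is semi-invariant on $\ov Z$, the coordinates obtained by lowering letters of $I$ vanish on $Z$. Now $e+e_{\gamma_y}\in\ov Z$ whenever $\gamma_y\in J$. So $(*)$ gives:
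\begin{itemize}
\item[(I1)] no arc disjoint from $I$ is below $\sA$;
\item[(I2)] there is no letter $y<c$ with $y\notin I$ and $\gamma_y\in J$.
\end{itemize}
At least one arc is disjoint from $I$. We shall find an ascent for which (I1) or (I2) fails.

\emph{Step 5: blocks.} We now use the coordinates of $Y'$. Join $x$ and $y$ if $\ve_x-\ve_y$ is a simple root of $\Phi$. The resulting classes are intervals, which we call \emph{blocks}. No simple root in $\Phi_0$ is rising. By induction on the distance, two letters $x>y$ of a block satisfy $y=\bar x$ or $\bar x>\bar y$. Thus if they lie in different arcs, the arc of $x$ is above that of $y$.

Every rising root is a split ascent, so it satisfies (T). We need two observations.
\begin{itemize}
\item[(B1)] Let $\ve_c+\ve_{\sA}$ be rising, and let $\sC$ be the arc of $c$. In each block the letters of $\{c\}\cup\sA$ are the lowest ones, since distinct simple roots have non-positive product. By (T), a block meeting $\sA$ is then contained in $\sA\cup\sC$.
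\item[(B2)] Let $K\subset\Omega$ meet each block in a lower interval, and let $\mu_K$ be orthogonal to the rising roots. Then $\mu_K$ pairs non-positively with all simple roots, hence with all positive roots. So $K$ consists of the lowest $|K|$ letters.
\end{itemize}

\emph{Case 1: there is no rising root.} Then $h$ is antidominant, so $\Omega$ is a single block and any two arcs are comparable. Take any ascent. By (T), the arcs disjoint from $I$ are below $\sA$, contradicting (I1).

\emph{Case 2: there is one rising root, $\alpha=\ve_c+\ve_{\sA}$.} If $K=\Omega\setminus(\sA\cup\sC)$ meets each block in a lower interval, then by (B2) both arcs of $K$ are below $\sA$. Otherwise, by (B1), an arc of $K$ is above $\sC$. By (T), $\sC$ is then not above $\sA$. Together with (B1) this shows that $\Omega\setminus\sA$ meets each block in a lower interval. By (B2), $\sA$ consists of the two highest letters. Either way (I1) fails.

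\emph{Case 3: there are at least two rising roots}, $\ve_c+\ve_{\sA}$ and $\ve_d+\ve_{\sB}$. Their triples share at most one letter, so $\sA\ne\sB$. Evaluate everything on a generic regular dominant element, and suppose that $\ve_{\sA}>\ve_{\sB}$. Then (T) forces $d\in\sA$. Hence $c\notin\sB$, and (T) gives $c<d$. There is no third rising root, since the single letter of the one with the smallest arc would lie in two arcs.

Take $\alpha=\ve_d+\ve_{\sB}$ in Step 4. By (A1), $\gamma_c\in J$, so (I2) gives $I=\{d\}\cup\sB\cup\sC$. Let $\sE$ be the fourth arc. By (B1), no block meets both $\sE$ and $\sA\cup\sB$. Suppose that a letter $y\in\sE$ lies in the block of $c$. Then $c<y<d$, and $\gamma_y\in J$ because $\ve_y+\ve_{\sA}>0$. This contradicts (I2).

So the union $K$ of the blocks which miss both triples satisfies $\sE\subset K\subset\sE\cup\{\bar c\}$. By (B2), $\sE$ is below $\sB$, contradicting (I1). This proves (R3), and the theorem follows from Lemma \ref{2.2}.
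\end{proof}

\subsection{The algebra $F_4$}\label{4.3}
In the usual coordinates $\ve_1$ is the highest short root. The long roots and the roots $\pm\ve_i$ form a subalgebra $\so_9$, with Borel subgroup $B'\subset B$. Call $Y$ \emph{special} if $\Gamma(Y)$ contains $-\ve_1$ or a pair $-\ve_1\pm\ve_i$.

In that case $e_\Gamma\in\so_9$. Indeed, if $S$ contains a short root, then $S$ has at most one long root and $\Gamma$ has no two orthogonal long roots, so the short root is $-\ve_1$. We put $Y^\flat=B'e_\Gamma$. The order on such orbits is given by Theorem \ref{4.1}.

\begin{thm}
$Y'\le Y$ if and only if the following hold for all $w\in W$:
\begin{itemize}
\item[(i)] if $-\theta\in\Gamma(w*Y')$, then $-\theta\in\Gamma(w*Y)$;
\item[(ii)] if $w*Y'$ is special, then so is $w*Y$, and $(w*Y')^\flat\le(w*Y)^\flat$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\g=\bigoplus\g^{(j)}$ be the grading by $\ve_1^\vee$. Its even part is $\so_9$, and $B=\exp(\g^{(1)})B'$. The invariant quadratic form on $\g^{(-2)}\cong\Co^7$ defines a semi-invariant $Q$ on $\g$. An orbit is special exactly when $Q\ne0$ on it.

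If $Q(x)\ne0$, then $\operatorname{ad}x^{(-2)}:\g^{(1)}\to\g^{(-1)}$ is bijective. So there is a unique $y\in\g^{(1)}$ such that $\rho(x)=\exp(-y)x$ has no component in $\g^{(-1)}$. The morphism $\rho$ maps each special orbit $Y$ onto $Y^\flat$. Hence, for special $Y'$, we have $Y'\le Y$ if and only if $Y$ is special and $Y'^\flat\le Y^\flat$. This shows that (ii) is necessary. So is (i), because the coordinate of $e_{-\theta}$ is semi-invariant.

Conditions (i) and (ii) define a relation satisfying (R1). The open $B$-orbit in a non-zero $G$-orbit is either special or $Be_{-\theta}$. The latter lies in $\ov Y$ if $-\theta\in\Gamma(Y)$. This gives (R2). For (R3) it suffices to prove that every terminal orbit is special.

Let $Y(S,N)$ be terminal. There are orthogonal vectors $x_1,x_2,x_3,y$ of equal length such that
$$\Phi_0=\{x_i-x_j,\pm2y\},\quad \Phi_2=\{x_i+x_j:i\le j\},\quad \Phi_3=\{x_1+x_2+x_3\pm y\},$$
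and $\Phi_1$ consists of the differences of roots of $\Phi_3$ and $\Phi_2$. Number them so that $x_2-x_1>0$ and $x_3-x_2>0$. The set $S$ is $\{2x_1,2x_2,2x_3\}$, or $\{x_i+x_j,2x_k\}$ with $i,j,k$ distinct.

By Proposition \ref{3.3}, no short root of $\Phi_0$ is an ascent. Moreover, every rising root has the form $\gamma-\beta$, where $\beta$ is the root of $S$ of least height. A short root $\eta\in\Phi_2$ pairs non-negatively with $\Phi_1\cup\Phi_2\cup\Phi_3$. So $\eta$ is antidominant if it is orthogonal to the roots $\gamma-\beta$ and pairs non-positively with the short simple roots of $\Phi$ lying in $\Phi_0$.

If $S=\{2x_1,2x_2,2x_3\}$ or $S=\{x_1+x_2,2x_3\}$, this applies to $\eta=x_1+x_2$. So $x_1+x_2=-\ve_1$, and the orbit is special.

If $S=\{2x_1,x_2+x_3\}$, then $x_3-x_2$ is not simple, by Proposition \ref{3.3}(c). So the criterion applies to $\eta=x_1+x_3$.

If $S=\{2x_2,x_1+x_3\}$, then $\sigma$ exchanges $x_2-x_1$ and $x_3-x_2$, so neither is simple. The criterion applies to $\eta=x_1+x_3$ if $\beta=x_1+x_3$, and to $\eta=x_2+x_3$ if $\beta=2x_2$.

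In the last two cases $\eta$ pairs positively with $x_3-x_2$ or $x_3-x_1$, so it is not antidominant. These cases therefore do not occur.
\end{proof}

\subsection{The algebra $G_2$}\label{4.4}
Let $\beta_1=2\alpha_1+\alpha_2$, $\beta_2=\alpha_1+\alpha_2$, $\beta_3=\alpha_1,\dots,\beta_6=-\beta_1$ be the short roots in decreasing order. The orbits of height 3 are $Y_{i,k}=Y(\{\beta_i\},N)$ with $|N|=k$. Here $k=0$ for $i=1$, $k\le1$ for $2\le i\le5$, and $k\le2$ for $i=6$. One has $\dim Y_{i,k}=i+2-k$. By Proposition \ref{3.3} the ascents are
\begin{align*}
s_1&:\quad Y_{1,0},Y_{2,1}\mapsto Y_{2,0},\qquad Y_{3,k}\mapsto Y_{4,k},\qquad Y_{5,0}\mapsto Y_{6,0},\qquad Y_{5,1},Y_{6,2}\mapsto Y_{6,1};\\
s_2&:\quad Y_{2,k}\mapsto Y_{3,k},\qquad Y_{4,k}\mapsto Y_{5,k},\qquad Y_{6,1}\mapsto Y_{6,0}.
\end{align*}
By \eqref{up}, it is enough to decide whether $Y'\le Y$ when $Y'$ is terminal or open in its $G$-orbit. The cases $Y'=0$ and $Y'=Y_{6,0}$ are trivial, and $Be_{-\theta}\le Y$ exactly when $-\theta\in\Gamma(Y)$. The terminal orbits are $Y_{6,2}$, $Y_{5,1}$ and $Y_{1,0}$.

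\begin{prop}
\emph{(i)} $Y_{6,2}\le Y$ if and only if $Y=Y_{6,k}$ for some $k$.

\emph{(ii)} $Y_{5,1}\le Y$ if and only if $Y=Y_{5,1}$ or $\dim Y\ge7$.

\emph{(iii)} $Y_{1,0}\le Y$ if and only if $Y$ has height 3 and $Y\ne Y_{2,1},Y_{3,1}$.
\end{prop}
\begin{proof}
Only the orbits $Y_{6,k}$ lie over the open cell of $G/P$, which gives (i). Part (ii) follows from the list of ascents and the dimensions.

The orbits $Y_{1,0}$ and $Y_{2,1}$ have the same dimension. Since $\ov Y_{1,0}$ is $P_{s_2}$-stable, $Y_{1,0}\le s_2*Y_{2,1}=Y_{3,1}$ would imply $Y_{1,0}\le Y_{2,1}$. So both exceptions in (iii) are needed. Next, $Y_{4,1}=s_1*Y_{3,1}\ge s_1*Y_{2,1}=Y_{2,0}\ge Y_{1,0}$. By \eqref{up}, the relation $Y_{5,0}\le Y_{6,0}$ gives $Y_{4,0}\le Y_{6,1}$, and then $Y_{3,0}\le Y_{6,2}$. All the remaining orbits are obtained from $Y_{2,0}$ or $Y_{4,1}$ by raising.
\end{proof}

\begin{rem}
The orbits $Be_{\beta_1}=Y_{1,0}$ and $Be_{\beta_2}=Y_{2,1}$ both have dimension 3, although $\wh\sigma_{\{\beta_1\}}<s_1\wh\sigma_{\{\beta_1\}}s_1=\wh\sigma_{\{\beta_2\}}$. So neither the order nor the dimension formula of \cite{GMP} extends unchanged to the orbits $Be_S$ of height 3.
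\end{rem}

\section{Application to spherical orbital varieties}
Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}B$ and $\mathcal O$ a nilpotent orbit. The components of $\mathcal O\cap\mathfrak n$ are called orbital varieties, and they have dimension $\frac12\dim\mathcal O$ \cite{Sp}. An orbit $Y(S,N)$ lies in $\mathfrak n$ exactly when $\Gamma\subset\Phi^+$. So for spherical $\mathcal O$, Theorem \ref{1.3} identifies the orbital varieties with the admissible pairs such that
$$e_S\in\mathcal O,\qquad \Gamma\subset\Phi^+,\qquad \ell(\wh\sigma_S)+|S|-2|N|=\dim\mathcal O .$$
The results of Section 4 list the $B$-orbits in their closures and in their intersections.

For example, the orbit $\tilde A_1$ of $G_2$ has two orbital varieties, with dense orbits $Y_{2,0}$ and $Y_{3,1}$. They meet in $Y_{2,1}$. The first dense orbit is $B(e_{\alpha_1+\alpha_2}+e_{\alpha_2})$, so marks are needed even for orbital varieties.

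\end{document}
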